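\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\calR}{\mathcal R}

\title{Survivable Network Design with Several Objectives:\\ A $(2+\eps)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ parties price the edges of a graph differently, and that some network meeting given connectivity requirements is affordable to all of them. Can we find one that is nearly affordable to all of them? For $k=1$, Jain's algorithm exceeds the budget by a factor of at most $2$. For $k\ge2$, the best known factor for general pairwise requirements is $k$, which is also the integrality gap of the cut relaxation.

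We give a deterministic polynomial time algorithm with factor $2+\eps$ for every constant $k$. It applies whenever the requirements are bounded by a constant, and so in particular to Steiner forest. It also applies to arbitrary (unary) requirements when an edge may be bought several times. If the requirements are unbounded and each edge can be bought only once, we get the same factor while losing an additive constant in the large requirements.
\end{abstract}

\section{Introduction}

In the \emph{survivable network design problem} (SNDP) we are given an undirected multigraph $G=(V,E)$ and an integer requirement $r(u,v)\ge0$ for each pair of vertices. A set of edges \emph{satisfies} $r$ if it contains $r(u,v)$ edge-disjoint $u$--$v$ paths for every pair $u,v$. Requirements in $\{0,1\}$ give Steiner forest. Jain~\cite{Jain} found a $2$-approximation for the cheapest such set, and to our knowledge no better ratio is known for the general problem.

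A network often has to be cheap in several senses at once. It may consume several resources, be paid for by several parties, or be priced under several scenarios. In \emph{$k$-criteria SNDP} we have cost functions $c_1,\dots,c_k:E\to\mathbb Q_{\ge0}$ and budgets $L_1,\dots,L_k$. We are promised that some $F^\star\subseteq E$ satisfies $r$ and has $c_i(F^\star)\le L_i$ for all $i$. An \emph{$\alpha$-Pareto approximation} algorithm finds a set $F$ satisfying $r$ with $c_i(F)\le\alpha L_i$ for all $i$.

Laddha, Singh and Vempala~\cite{LSV} obtained $\alpha=k$ for $k\geq 2$. Taziki and Vakilian~\cite{TV} asked whether the linear dependence on $k$ can be reduced to a logarithmic one, and achieved this for spanning problems with a uniform requirement. We ask whether, for constant $k$, the ratio needs to depend on $k$ at all.

\subsection{Observations about several cost functions}

\noindent\textbf{Adding the costs.} Jain's algorithm applied to $\sum_i c_i/L_i$ returns a network of total weight at most $2k$. Nothing prevents all of this weight from falling on one party.

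\medskip\noindent\textbf{The cut relaxation.} Join $s$ to $t$ by $k$ disjoint paths, where path $i$ costs $1$ under $c_i$ and nothing otherwise. Taking every path to extent $1/k$ connects $s$ to $t$ fractionally at cost $1/k$ per party, but every integral solution costs some party $1$. Thus rounding the cut relaxation cannot beat $k$.

\medskip\noindent\textbf{Guessing expensive edges.} For spanning trees, the corresponding gap disappears once the few expensive edges of $F^\star$ have been guessed~\cite{GRSZ}. In the example above we can subdivide the paths until every edge is cheap, and the gap stays $k$.

\medskip\noindent\textbf{Large $k$.} If $k$ is part of the input, even the $s$--$t$ path case has no $\log^{1-\eps}k$-approximation, unless NP has quasi-polynomial time algorithms~\cite{KZ}. So some restriction on $k$ is needed for a constant ratio.

\subsection{Results}

We show that any constant number of criteria can be handled with essentially Jain's ratio.

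\begin{theorem}\label{thm:bounded}
For all constants $k,R$ and $\eps>0$, there is a deterministic polynomial time $(2+\eps)$-Pareto approximation algorithm for $k$-criteria SNDP with requirements at most $R$.
\end{theorem}

In the \emph{multi-copy} version of SNDP, a solution may buy any number of copies of an edge, paying for each. Here the requirements need not be constant.

\begin{theorem}\label{thm:multi}
For all constants $k$ and $\eps>0$, there is a deterministic polynomial time $(2+\eps)$-Pareto approximation algorithm for $k$-criteria multi-copy SNDP with arbitrary requirements, written in unary.
\end{theorem}

Both theorems improve on the factor $k$ for every $k\ge3$. They follow from a single statement about arbitrary instances.

\begin{theorem}\label{thm:main}
Let $k,R\ge1$ and $\eps\in(0,1]$ be constants. There is a deterministic polynomial time algorithm that, given any instance of $k$-criteria SNDP, returns a set $F\subseteq E$ and a multiset $J$ of additional copies of edges such that:
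\begin{enumerate}[itemsep=0mm]
\item $c_i(F)+c_i(J)\le(2+\eps)L_i$ and $c_i(J)\le\eps L_i$ for every $i$;
\item $F+J$ satisfies $r$;
\item $F$ alone satisfies $\min\{r,R\}$ and also $\max\{r-\Delta,0\}$, where $\Delta=O(k^6/\eps^8)$.
\end{enumerate}
\end{theorem}

For Theorem~\ref{thm:bounded}, output $F$. For Theorem~\ref{thm:multi}, replace each edge by $\max r$ parallel copies, take $R=1$, and output $F+J$.

\paragraph{Remarks}
\begin{enumerate}[itemsep=0mm]
\item With $R=\lceil\Delta/\eps\rceil$, the set $F$ uses no edge twice and gives every pair at least $(1-\eps)r(u,v)$ edge-disjoint paths, however large the requirements are.
\item By trying all budgets that are zero or powers of $1+\eps$, as in~\cite{PY}, the first two theorems yield a $(2+O(\eps))$-approximate Pareto set. In particular they approximate $\max_i c_i(F)$ within this factor.
\item The degree of the polynomial in the running time is $\mathrm{poly}(k,R,1/\eps)$. We have not tried to optimize it.
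\end{enumerate}

\subsection{Our techniques}

Scale the budgets to $1$, and call the sum of the $k$ costs of an edge its \emph{length}.

\paragraph{Preliminary observations.}
Suppose the instance consisted of many independent subproblems, each with a short solution. We could solve them one after another with Jain's algorithm, each time giving more weight to the criteria that have been overcharged so far. The errors then cancel, and each party pays at most $2+\eps$. So we look for short subproblems.

\paragraph{An attempt.}
Run iterative rounding with $k$ budget constraints, buying edges of value at least $1/(2+\eps)$. This can get stuck. We show that the support of a stuck solution is laid out along a tree, with only $O(k/\eps)$ edges passing through each node. Adding a constant number of \emph{virtual} edges, which need not exist in $G$, then splits the residual problem into short independent parts. This gives a network of the right cost that is feasible except for its virtual edges. We try to replace each virtual edge by a short set of real edges, which is a shortest path problem. In view of the integrality gap, this must sometimes fail.

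\paragraph{A working algorithm.}
A failure tells us something about $F^\star$. The distance labels of the shortest path problem give a long chain of cuts, all of which $F^\star$ must cross. Between two of these cuts lies a piece of $F^\star$ whose length is small but bounded away from zero, and which has few boundary edges. We guess how the rest of $F^\star$ interacts with this piece, buy a substitute for the piece, and start again. The guesses form a search tree.

\paragraph{The analysis.}
Along the correct branch, we exchange one piece of $F^\star$ after another for purchased edges, always keeping a feasible network. Each exchange uses up a fixed amount of the length of $F^\star$, so the branch has constant depth. The pieces are short, so their costs can again be balanced. The delicate point is that unboundedly many demands may have exactly one end in the piece. We redirect them to a constant number of hubs, and show that a very cheap perturbation of the optimum satisfies the redirected demands.

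\subsection{Related Work}

The closest results are those of~\cite{LSV} and~\cite{TV}. The latter gives randomized algorithms with ratio $O(\log k)$ for connectivity augmentation and $O(\log R\log k)$ for $R$-edge-connected spanning subgraph. Unlike ours, these algorithms run in polynomial time when $k$ is part of the input. For constant $k$, approximation schemes are known for paths and spanning trees~\cite{PY,GRSZ}. Bansal~\cite{Bansal} asked for a constant factor rounding of the SNDP relaxation with concentration properties. Lau and Zhou~\cite{LZ} give a rounding that handles many linear constraints, with an additive error proportional to $|V|$ times the largest edge cost.

Several of our tools have earlier sources. The counting in Claim~\ref{clm:load} uses the fractional tokens of Nagarajan, Ravi and Singh~\cite{NRS}, and Lemma~\ref{lem:balance} is Blackwell's approachability argument~\cite{Blackwell}. Hershkowitz, Klein and Zenklusen~\cite{HKZ} also add fictitious capacity during iterative rounding. A search tree of constant depth whose nodes either round a linear program or branch, analyzed by perturbing an optimal solution, was used for simultaneous constraint satisfaction by Bhangale, Kopparty and Sachdeva~\cite{BKS}. Section~\ref{sec:replace} describes connectivity classes by a few representatives, as Bateni, Hajiaghayi and Marx~\cite{BHM} do for Steiner forest. It also splits a graph along small cuts in the manner of~\cite{KT}.

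\subsection{Discussion}

We leave two questions open.
\begin{enumerate}[itemsep=0mm]
\item We do not obtain exact feasibility when the requirements are unbounded and each edge may be bought only once. Can $J$ be removed from Theorem~\ref{thm:main}? In this case a failed repair may produce cuts with unboundedly many edges, and we cannot enumerate the ways in which the two sides interact.
\item Can the degree of the running time be made independent of $k$?
\end{enumerate}

\subsection{Organization of this paper}

Section~\ref{sec:notation} fixes notation and proves the balancing lemma. Section~\ref{sec:round} rounds the relaxation using virtual edges. Section~\ref{sec:repair} either removes these edges or locates a piece of the optimum, and Section~\ref{sec:replace} replaces that piece. Section~\ref{sec:alg} contains the algorithm and the proof of Theorem~\ref{thm:main}.

\section{Notation and tools}\label{sec:notation}

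We may assume that every $L_i$ is $1$. (If $L_i=0$, first delete the edges with $c_i(e)>0$.) Write $c(e)=(c_1(e),\dots,c_k(e))$ and $\ell(e)=\|c(e)\|_1$, and extend both linearly to edge sets and to fractional vectors. Inequalities between vectors are coordinatewise. Thus $c(F^\star)\le\one$ and $\ell(F^\star)\le k$.

We assume that $1/\eps$ is an integer and at least $10$, and we prove Theorem~\ref{thm:main} with $2+9\eps$ in place of $2+\eps$. The following constants are used throughout:
\begin{gather*}
\gamma=\frac{\eps^2}{20k},\qquad \eta=\frac{\gamma^3}{4},\qquad q=\frac{3k}{\eps},\qquad \Delta=\frac{2q^2k}{\eta},\qquad \omega=\frac{\eps}{\Delta},\\
p=\frac{4k}{\eta},\qquad T=\frac{3pk}{\omega},\qquad \tau=\frac{\eps}{T},\qquad N=12\Big(R+\frac{3k}{\omega}\Big),\qquad \mu=\frac{\tau}{12N^4}.
\end{gather*}
Note that $\tau\le\eta/2$ and $N\le1/\mu$.

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. For an edge (multi)set $H$, let $d_H(X)=|H\cap\delta(X)|$, and let $H[X]$ be the set of edges of $H$ with both ends in $X$. A vector $x$ \emph{covers} a set function $g$ if $x(\delta(X))\ge g(X)$ for all $X$, and $H$ covers $g$ if $d_H\ge g$. Let $f_r(X)$ be the largest $r(u,v)$ with $u\in X$ and $v\notin X$, and let $f_r(\emptyset)=f_r(V)=0$. By Menger's theorem, $H$ satisfies $r$ exactly when it covers $f_r$.

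A function $g$ is \emph{skew-supermodular} if, for all $X,Y$,
\[
g(X)+g(Y)\le\max\{g(X\cap Y)+g(X\cup Y),\ g(X\setminus Y)+g(Y\setminus X)\}.
\]
The function $f_r$ is skew-supermodular, and subtracting $d_H$ preserves this property~\cite{Jain}.

\begin{theorem}[Jain~\cite{Jain}]\label{thm:jain}
Let $(V',E')$ be a multigraph, and let $g:2^{V'}\to\mathbb Z$ be skew-supermodular with $g(\emptyset)=g(V')=0$. Let $x\in[0,1]^{E'}$ cover $g$.
\begin{enumerate}[itemsep=0mm]
\item Given weights $w\ge0$ and a separation oracle for the constraints of covering $g$, iterative rounding finds in polynomial time a set $Y\subseteq E'$ covering $g$ with $w(Y)\le2\,w\cdot x$.
\item Suppose $0<x_e<1$ for all $e$, and call $X$ \emph{tight} if $x(\delta(X))=g(X)$. There is a laminar family of tight sets whose cuts, viewed as vectors in $\mathbb R^{E'}$, form a basis for the span of all tight cuts.
\end{enumerate}
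\end{theorem}

We will always run this algorithm with weights of the form $\lambda\cdot c(e)$, possibly set to zero on some edges. The next lemma says how to choose $\lambda$. For $z\in\mathbb R^k$, let $z^+$ be its positive part, and define $\lambda(z)_i=\gamma(\lceil z_i^+/\gamma\rceil+1)$. Let $\Lambda=\{\gamma,2\gamma,\dots,1\}^k$.

\begin{lemma}\label{lem:balance}
Let $a_1,y_1,\dots,a_m,y_m\in\mathbb R^k_{\ge0}$ with $\|a_t\|_1\le\eta$ and $\sum_t\|a_t\|_1\le2k$. Put $z_t=\sum_{s\le t}(y_s-2a_s)$, and suppose that $\lambda(z_{t-1})\cdot y_t\le2\lambda(z_{t-1})\cdot a_t$ for every $t$. Then $z_m\le\eps\one$ and $\lambda(z_m)\in\Lambda$.
\end{lemma}

\begin{proof}
We show by induction that $\|z_t^+\|_2^2\le10\gamma\sum_{s\le t}\|a_s\|_1$. The right side is at most $\eps^2$, and $\eps+2\gamma\le1$, so this gives both conclusions.

Write $z=z_{t-1}$, $\lambda=\lambda(z)$, $a=a_t$ and $y=y_t$. By induction $\lambda\in\Lambda$, so $\|y\|_1\le\lambda\cdot y/\gamma\le2\|a\|_1/\gamma$. Hence
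\[
\|y-2a\|_2^2\le\|y\|_1^2+4\|a\|_1^2\le8\eta\|a\|_1/\gamma^2=2\gamma\|a\|_1 .
\]
Since $0\le\lambda-z^+\le2\gamma\one$, we also have
\[
z^+\cdot(y-2a)\le\lambda\cdot y-2z^+\cdot a\le2(\lambda-z^+)\cdot a\le4\gamma\|a\|_1 .
\]
Therefore $\|z_t^+\|_2^2\le\|z^++y-2a\|_2^2\le\|z^+\|_2^2+10\gamma\|a\|_1$.
\end{proof}

\section{Rounding with virtual edges}\label{sec:round}

A \emph{virtual edge} may join any two vertices of a set $\widehat V\supseteq V$. The vertices of $\widehat V\setminus V$ have no requirements and no real edges. Below, $A$ stands for the edges that have already been bought.

\begin{lemma}\label{lem:round}
Let $A\subseteq E$ and $b\in[0,1]^k$. Suppose that some $x\in[0,1]^{E\setminus A}$ covers $f_r-d_A$ and has $c(x)\le b$. Then we can find in polynomial time a set $F$ with $A\subseteq F\subseteq E$, and a multiset $D$ of at most $\Delta$ virtual edges, such that $F+D$ satisfies $r$ and $c(F\setminus A)\le2b+2\eps\one$.
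\end{lemma}

The proof occupies this section.

\subsection{Iterative rounding}

Let $\alpha=1/(2+\eps)$. Start with $F_0=A$, $E'=E\setminus A$ and $b'=b$, and write $g=f_r-d_{F_0}$ for the current $F_0$. Compute a vertex $x$ of the polytope
\[
\{x\in[0,1]^{E'}: x\text{ covers }g,\ c(x)\le b'\}.
\]
If some $x_e=0$, delete $e$ from $E'$. Otherwise, if some $x_e\ge\alpha$, move $e$ from $E'$ to $F_0$ and subtract $\alpha c(e)$ from $b'$. In both cases the restriction of $x$ lies in the new polytope, and we repeat. At all times $b'\ge0$ and
\begin{equation}\label{eq:stage1}
c(F_0\setminus A)=(2+\eps)(b-b').
\end{equation}
If $E'$ becomes empty, then $F=F_0$ and $D=\emptyset$ prove the lemma. Otherwise we stop at a vertex $x$ with $0<x_e<\alpha$ for all $e\in E'$. For the rest of this section, $\delta(X)$ refers to $E'$.

Let $\calL$ be the laminar family given by Theorem~\ref{thm:jain}. Since $x$ is a vertex and there are $k$ budget constraints,
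\begin{equation}\label{eq:rank}
|E'|\le|\calL|+k .
\end{equation}
Let $\calT$ be the inclusion tree on $\calL\cup\{V\}$. Place each vertex of $G$ at the smallest node containing it. For $e\in E'$, let $P_e$ be the path in $\calT$ between the nodes holding the ends of $e$. The edges of $\calT$ correspond to the sets $S\in\calL$, and $P_e$ uses the tree edge of $S$ exactly when $e\in\delta(S)$.

\begin{claim}\label{clm:load}
Every node of $\calT$ lies on at most $q$ of the paths $P_e$.
\end{claim}

\begin{proof}
Root $\calT$ at the node in question. Each $e\in E'$ distributes one token: $x_e$ to each of the two ends of $P_e$, and $1-2x_e$ to the top node of $P_e$.

Consider a non-root node $\nu$. Let $S\in\calL$ correspond to the tree edge above $\nu$, and let $S_1,\dots,S_m$ correspond to the tree edges to its children. Let $\sigma$ be the incidence vector of $\delta(S)$ minus those of $\delta(S_1),\dots,\delta(S_m)$. An edge $e$ with $\nu\notin P_e$ has $\sigma_e=0$ and gives nothing to $\nu$. For the other edges there are three cases.
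\begin{itemize}[itemsep=0mm]
\item If $\nu$ is neither the top nor an end of $P_e$, then $\sigma_e=0$ and $e$ gives nothing.
\item If $\nu$ is an end but not the top, then $\sigma_e=1$ and $e$ gives $x_e>0$.
\item If $\nu$ is the top and holds $j$ ends of $e$, then $\sigma_e=j-2$ and $e$ gives $1+(j-2)x_e>0$.
\end{itemize}
So $\nu$ receives $\sigma\cdot x$ plus an integer. The sets are tight, so $\sigma\cdot x$ is an integer. Linear independence gives $\sigma\ne0$, so the amount received is positive. It is therefore at least $1$.

There are $|\calL|$ non-root nodes, so by~\eqref{eq:rank} the root receives at most $k$. Every path through the root gives it at least $1-2\alpha\ge\eps/3$.
\end{proof}

\subsection{Splitting the residual problem}

For each $e\in E'$, put weight $\ell(e)x_e$ on one node of $P_e$. The total weight is at most $k$. There is a set $M$ of at most $k/\eta$ nodes such that each component of $\calT-M$ has weight at most $\eta$. To find it, repeatedly take a lowest node whose remaining subtree weighs more than $\eta$, and discard that subtree.

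The components of $\calT-M$ and the single nodes of $M$ are called \emph{blocks}. Number them $1,\dots,m$. Let $E_0$ be the set of edges whose paths meet $M$, and let $E_j$ be the set of edges of $E'\setminus E_0$ whose paths lie in block $j$. Let $\calL_0\subseteq\calL$ correspond to the tree edges between different blocks. Then $\delta(S)\subseteq E_0$ for every $S\in\calL_0$.

Create a new vertex $h_j$ for each block $j$, and let $D$ consist of the following virtual edges:
\begin{itemize}[itemsep=0mm]
\item for each $e\in E_0$ and each end $v$ of $e$, an edge from $v$ to the new vertex of the block holding $v$;
\item for each $S\in\calL_0$, whose tree edge joins blocks $i$ and $j$, a bundle of $g(S)$ edges $h_ih_j$.
\end{itemize}
Each tree edge lies on some $P_e$, since $\delta(S)\neq\emptyset$ for $S\in\calL$. So Claim~\ref{clm:load} shows that $\calT$ has maximum degree at most $2q$. It also gives $|E_0|\le q|M|$ and $g(S)=x(\delta(S))\le q/2$. Hence $|D|\le2q|M|+q^2|M|\le\Delta$.

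Let $g'=f_r-d_{F_0}-d_D$, a function on subsets of $\widehat V=V\cup\{h_1,\dots,h_m\}$. We can simultaneously route $x_e$ units between the ends of every $e\in E_0$ through $D$, following the blocks visited by $P_e$. The bundle of $S$ then carries exactly $x(\delta(S))=g(S)$ units. Thus $d_D(X)\ge x(\delta(X)\cap E_0)$ for all $X$, and the restriction of $x$ to $E'\setminus E_0$ covers $g'$.

\begin{claim}\label{clm:mix}
If each of $Y_1,\dots,Y_m\subseteq E'\setminus E_0$ covers $g'$, then so does $\bigcup_j(Y_j\cap E_j)$.
\end{claim}

\begin{proof}
For $S\in\calL_0$, let $\widehat S$ consist of $S$ and the new vertices on its side of the tree. The only edges of $D$ crossing $\widehat S$ form the bundle of $S$, so $g'(\widehat S)=0$. No edge of $E'\setminus E_0$ crosses $\widehat S$.

Let $Y,Y'\subseteq E'\setminus E_0$ cover $g'$, and let $Z$ agree with $Y$ inside $\widehat S$ and with $Y'$ outside it. For every $X$,
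\[
d_Z(X)=d_Y(X\cap\widehat S)+d_{Y'}(X\cup\widehat S)=d_Y(\widehat S\setminus X)+d_{Y'}(X\setminus\widehat S).
\]
By skew-supermodularity this is at least $g'(X)+g'(\widehat S)=g'(X)$. So two covers can be spliced across any edge of the tree of blocks. Root that tree. By induction from the leaves, for each block $j$ there is a cover that agrees with $Y_i$ on $E_i$ for all blocks $i$ in the subtree of $j$: start from $Y_j$ and splice in the covers of the children of $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $a_j=\sum_{e\in E_j}x_ec(e)$. Then $\|a_j\|_1\le\eta$ and $\sum_ja_j\le b'$. For $j=1,\dots,m$ in turn, apply Theorem~\ref{thm:jain} to $g'$ and $E'\setminus E_0$, with weight $\lambda(z_{j-1})\cdot c(e)$ on $E_j$ and weight zero elsewhere. Here $Y_j$ denotes the resulting cover, $y_j=c(Y_j\cap E_j)$, and $z_j$ is as in Lemma~\ref{lem:balance}. That lemma applies and gives $\sum_jy_j\le2b'+\eps\one$.

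Let $F=F_0\cup\bigcup_j(Y_j\cap E_j)$. By Claim~\ref{clm:mix}, $F+D$ satisfies $r$. By~\eqref{eq:stage1}, we have $c(F\setminus A)\le(2+\eps)b+\eps\one\le2b+2\eps\one$. All the linear programs used can be separated by minimum cut computations.
\end{proof}

\section{Repairs and barriers}\label{sec:repair}

We now try to replace the virtual edges by real ones. The following definition describes what we obtain when we fail. For $\pi:V\to[0,\infty]$, write $X_\theta=\{v:\pi(v)\le\theta\}$. Call $e\in E$ \emph{gentle} if the set $\{\theta\in[0,\omega]:e\in\delta(X_\theta)\}$ has measure at most $\ell(e)$.

\begin{definition}
The function $\pi$ is a \emph{barrier} for $A\subseteq E$ if, for every $\theta\in[0,\omega]$:
\begin{enumerate}[label=(B\arabic*),itemsep=0mm]
\item at most $R$ edges of $E\cap\delta(X_\theta)$ are not gentle;
\item every $H\subseteq E$ that satisfies $r$ contains a gentle edge of $\delta(X_\theta)\setminus A$.
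\end{enumerate}
\end{definition}

\subsection{Removing virtual edges}

\begin{lemma}\label{lem:repair}
Let $A\subseteq F\subseteq E$, and let $D$ consist of at most $\Delta$ virtual edges such that $F+D$ satisfies $r$. In polynomial time we can find one of the following:
\begin{enumerate}[itemsep=0mm]
\item a set $J_1\subseteq E\setminus F$ and a multiset $J_2$ of copies of edges, each of total length at most $\eps$, such that $F\cup J_1$ satisfies $\min\{r,R\}$ and $F+J_2$ satisfies $r$;
\item a barrier for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run the same procedure twice, each time starting from $F+D$. It uses a requirement $r'$ and a \emph{pool} of available edges. In the first run, $r'=\min\{r,R\}$ and the pool is $E\setminus F$. In the second, $r'=r$ and the pool consists of $\Delta$ new copies of every edge of $E$. Each step deletes one virtual edge and moves edges of total length at most $\omega$ from the pool into the graph, so that $r'$ remains satisfied. If both runs finish, we have the first outcome, because $\Delta\omega=\eps$.

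Consider the step that deletes the virtual edge $st$, and let $K$ be the graph just after the deletion. The function $f_{r'}-d_K$ is at most $1$ everywhere, and at most $0$ on sets that do not separate $s$ from $t$. Let $\calR$ be the family of sets that contain $s$, avoid $t$, and have value $1$. Up to complementation, these are all the violated cuts. The differences of two members of $\calR$ contain neither $s$ nor $t$. So, by skew-supermodularity, $\calR$ is closed under union and intersection.

Form a digraph on $\widehat V$. Each pool edge $e$ gives two opposite arcs of length $\ell(e)$. There is also a \emph{free} arc $u\to v$ of length zero whenever no member of $\calR$ contains $u$ and avoids $v$. This can be tested with one minimum cut computation per ordered demand pair. Let $\pi(v)$ be the distance from $s$ to $v$.

Suppose $\pi(t)\le\omega$. A shortest $s$--$t$ path leaves every member of $\calR$, and it cannot do so along a free arc. Adding its pool edges therefore completes the step. The path is simple, so it uses at most one copy of each edge.

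Suppose instead that $\pi(t)>\omega$. Fix $\theta\in[0,\omega]$, and let $\widehat X=\{v\in\widehat V:\pi(v)\le\theta\}$. This set contains $s$, avoids $t$, and is closed under free arcs. For $u\in\widehat X$ there is no free arc $u\to t$, so some member of $\calR$ contains $u$. The intersection of all such members belongs to $\calR$. It consists of the heads of free arcs from $u$, so it lies in $\widehat X$. Taking the union over $u$ shows that $\widehat X\in\calR$. If $J$ denotes the pool edges added so far in this run, it follows that
\[
d_{F+J}(X_\theta)<f_{r'}(X_\theta)\le d_H(X_\theta)
\]
for every $H\subseteq E$ satisfying $r$.

We check that $\pi$, restricted to $V$, is a barrier. By the triangle inequality, every edge with a copy still in the pool is gentle. In the first run, all other edges lie in $F\cup J$. Fewer than $R$ of these cross $X_\theta$, and $H$ has a crossing edge outside $F\cup J\supseteq A$. In the second run, fewer than $\Delta$ steps have been completed, so all edges are gentle. Again $H$ has a crossing edge outside $A$.
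\end{proof}

\subsection{Finding a piece of the optimum}

In the next lemma, $W$ stands for the part of $F^\star$ that has not yet been replaced.

\begin{lemma}\label{lem:slab}
Let $\pi$ be a barrier for $A$. Let $W\subseteq E\setminus A$ be such that $H=A\cup W$ satisfies $r$, $\ell(W)\le k$ and $\ell(H)\le3k$. Then there are $\theta_1<\theta_2$ in $[0,\omega]$ for which the sets
\[
C=X_{\theta_2}\setminus X_{\theta_1},\qquad B=W\cap\big(\delta(X_{\theta_1})\cup\delta(X_{\theta_2})\big)
\]
satisfy $|B|\le N$, $d_H(C)\le N$, $\ell(W[C])\le\eta/2$ and $\ell(B)+\ell(W[C])\ge k/T$.
\end{lemma}

\begin{proof}
By (B1), $\int_0^\omega d_H(X_\theta)\,d\theta\le R\omega+3k=N\omega/12$. Partition $(0,\omega]$ into $p$ half-open intervals of equal length. On fewer than half of them does the average of $d_H(X_\theta)$ exceed $N/6$. Fewer than half of the intervals $I$ have $\ell(W[\pi^{-1}(I)])>2k/p=\eta/2$. Choose an interval $I$ with neither defect.

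The average of $d_H(X_\theta)$ on each third of $I$ is at most $N/2$. So we can pick $\theta_1$ in the first third and $\theta_2$ in the last third with $d_H(X_{\theta_1}),d_H(X_{\theta_2})\le N/2$. Since $\delta(C)\subseteq\delta(X_{\theta_1})\cup\delta(X_{\theta_2})$ and $C\subseteq\pi^{-1}(I)$, the first three bounds hold.

By (B2), each $X_\theta$ with $\theta\in[\theta_1,\theta_2]$ is crossed by a gentle edge of $W$. Such an edge lies in $B$ or in $W[C]$. Hence $\ell(B)+\ell(W[C])\ge\theta_2-\theta_1\ge\omega/(3p)=k/T$.
\end{proof}

\section{Replacing a piece of the optimum}\label{sec:replace}

We next compute a substitute for the part of a network inside $C$, without knowing the part outside $C$.

\begin{lemma}\label{lem:replace}
Given $A\subseteq E$, $C\subseteq V$ and $\lambda\in\Lambda$, we can compute in polynomial time a list $\mathsf{List}(A,C,\lambda)$ of subsets of $E[C]\setminus A$ with the following property. Let $H$ satisfy $r$, where $A\subseteq H\subseteq E$, $d_H(C)\le N$ and $\ell(H[C]\setminus A)\le1$. Then there are a set $\Phi\subseteq E$ with $\ell(\Phi)\le\tau$ and a set $Y$ in the list such that
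\begin{enumerate}[itemsep=0mm]
\item $(H\setminus E[C])\cup A\cup Y$ satisfies $r$;
\item $\lambda\cdot c(Y)\le2\lambda\cdot\big(c(H[C]\setminus A)+c(\Phi)\big)$.
\end{enumerate}
\end{lemma}

Fix such an $H$ for the rest of the section. The \emph{price} of an edge $e$ is $0$ if $e\in A$, and $\ell(e)$ otherwise. Thus $H[C]$ has price at most $1$.

\subsection{Demands that cross the boundary}

For $\rho\ge1$, being joined by $\rho$ edge-disjoint paths in $H$ is an equivalence relation. A \emph{split class of level $\rho$} is a class of this relation that meets both $C$ and $V\setminus C$. Its level is at most $N$. If $u\in C$, $v\notin C$ and $r(u,v)=\rho\geq 1$, then $u$ and $v$ lie in one split class of level $\rho$.

\begin{claim}\label{clm:classes}
There are at most $2N$ split classes of each level.
\end{claim}

\begin{proof}
Let $K_1,\dots,K_m$ be the split classes of level $\rho$, and pick $u_i\in K_i\cap C$ and $v_i\in K_i\setminus C$. Take a Gomory--Hu tree of $H$ for the terminals $u_1,\dots,u_m$~\cite{GH}. This is a partition $V_1,\dots,V_m$ of $V$ with $u_i\in V_i$, together with a tree on the parts in which each edge $ij$ defines a minimum $u_i$--$u_j$ cut. These cuts have at most $\rho-1$ edges. They therefore split no class, and $v_i\in V_i$.

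At least $m/2$ parts have degree at most $2$ in the tree, and each of these has $d_H(V_i)\le2\rho-2$. A $u_i$--$v_i$ path that leaves $V_i$ uses two edges of $\delta(V_i)$. So one of the $\rho$ edge-disjoint $u_i$--$v_i$ paths stays inside $V_i$. It contains an edge of $H\cap\delta(C)$. These edges are distinct for distinct $i$, so $m/2\le N$.
\end{proof}

The classes can be large, so we cannot guess them. Instead we guess a few representatives of each. A \emph{$\rho$-fan from $u$ to $Z\subseteq C$} is a subset of $E[C]$ containing $\rho$ edge-disjoint paths from $u$ to $Z$. The paths may share their last vertex. If $u\in Z$, the empty set counts as a fan. A cheapest fan can be found by a minimum cost flow computation.

\begin{claim}\label{clm:fans}
For each split class $K$ of level $\rho$, there is a nonempty $Z\subseteq K\cap C$ with $|Z|\le10/\mu^2$ such that every $u\in K\cap C$ has a $\rho$-fan to $Z$ of price at most $3\mu N$.
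\end{claim}

\begin{proof}
Let the \emph{mass} of $v\in C$ be the total price of the edges of $H[C]$ at $v$. The total mass is at most $2$. Start from the partition $\{C\}$. As long as some part can be divided into two sets of mass at least $\mu$ each, with at most $N+1/\mu$ edges of $H$ between them, divide it. This happens at most $2/\mu$ times. Let $H'$ consist of the edges of $H$ inside the final parts. Let $Q$ consist of the other edges of $H$ with an end in $C$. Then $|Q|\le N+(2/\mu)(N+1/\mu)\le5/\mu^2$.

\medskip\noindent\emph{Choosing $Z$.} Let $Z\subseteq K\cap C$ be inclusion-minimal such that
\begin{equation}\label{eq:source}
d_{H'}(X)\ge\rho\quad\text{for every }X\subseteq C\setminus Z\text{ that meets }K.
\end{equation}
The set $K\cap C$ has this property. The empty set does not, as $d_{H'}(C)=0$. By minimality, for each $z\in Z$ there is a set $U_z\subseteq C$ with $U_z\cap Z=\{z\}$ and $d_{H'}(U_z)<\rho$. Choose each $U_z$ inclusion-minimal. For $z\ne z'$ we have
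\[
d_{H'}(U_z\setminus U_{z'})+d_{H'}(U_{z'}\setminus U_z)\le d_{H'}(U_z)+d_{H'}(U_{z'})<2\rho .
\]
If $U_z$ and $U_{z'}$ intersected, one of the two differences would contradict minimality. So the sets $U_z$ are disjoint. Since $K$ has a vertex outside $C$, we have $d_H(U_z)\ge\rho$. Hence each $U_z$ contains an end of an edge of $Q$, and $|Z|\le2|Q|\le10/\mu^2$.

\medskip\noindent\emph{Building a fan.} Let $u\in(K\cap C)\setminus Z$ lie in the part $S$. We build an integral flow from $u$ to $Z\cap S$ in $H[S]$, one unit at a time. Suppose its current value is $i<\rho$. An unused edge may be traversed in either direction at its price. A used edge may be traversed against its flow at no charge. Let $\operatorname{dist}(v)$ be the resulting distance from $u$.

For $\theta\ge0$, let $S_\theta=\{v\in S:\operatorname{dist}(v)\le\theta\}$. No flow enters $S_\theta$. So if $S_\theta$ avoids $Z$, exactly $i$ used edges cross it. In particular $Z$ is reachable, since otherwise the reachable set would violate~\eqref{eq:source}.

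Suppose that the distance to $Z$ exceeds $3\mu$. An unused edge crosses $S_\theta$ for a set of $\theta$ whose measure is at most its price. So for some $\theta\in[\mu,2\mu]$, at most $i+1/\mu\le N+1/\mu$ edges of $H$ join $S_\theta$ to $S\setminus S_\theta$. Consider a shortest path from $u$ to $Z$. Its arcs with tail in $S_\theta$ have total price more than $\theta\ge\mu$. Its arcs with head outside $S_\theta$ have total price more than $3\mu-\theta\ge\mu$. Thus both sides have mass at least $\mu$, and $S$ could have been divided, a contradiction.

So we can augment along a path that raises the price of the support by at most $3\mu$. After $\rho\le N$ augmentations, the support is the required fan.
\end{proof}

\subsection{The subproblem inside $C$}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
We describe a computation that makes some guesses. The list collects its outputs over all guesses, and we analyze the correct ones.

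\medskip\noindent\emph{Redirecting the demands.} Let $K_1,K_2,\dots$ be the split classes of all levels, with levels $\rho_1,\rho_2,\dots$. By Claim~\ref{clm:classes} there are at most $2N^2$ of them. Guess each $\rho_j$ and the set $Z_j$ from Claim~\ref{clm:fans}, and fix a \emph{hub} $h_j\in Z_j$.

Consider a pair $u\in C$, $v\notin C$ with $r(u,v)=\rho\ge1$. Assign it to any $j$ such that $\rho_j=\rho$ and $u$ has a $\rho$-fan to $Z_j$ of price at most $3\mu N$. Such a $j$ exists by Claim~\ref{clm:fans}. Replace this demand by demands of value $\rho$ for the pairs $(u,h_j)$ and $(h_j,v)$, omitting the first if $u=h_j$. Keep all other demands, and if a pair now has several, keep the largest. Call the resulting requirement $r'$. By transitivity, a graph that satisfies $r'$ also satisfies $r$.

The assigned class $K_j$ need not be the class $K_i$ of level $\rho$ that contains $u$ and $v$. To allow for this, we perturb $H$; this step is used only in the analysis. For each pair $(i,j)$ that occurs, choose one demand giving rise to it, and take the fan to $Z_j$ that was found for that demand. Let $\Phi\subseteq E[C]\setminus A$ be the union of these fans with the edges of $A$ removed. At most $N(2N)^2$ pairs occur, so $\ell(\Phi)\le12\mu N^4=\tau$.

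Consider a cut with fewer than $\rho$ edges of $H\cup\Phi$. It splits neither $K_i$ nor $K_j$, and because of the chosen fan it does not separate $K_i$ from $K_j$. So it leaves $u$, $v$ and $h_j$ on the same side. Therefore $H\cup\Phi$ satisfies $r'$.

\medskip\noindent\emph{Summarizing the outside.} Let $O=H\setminus E[C]$. For $U\subseteq C$ define
\[
g(U)=\max_{X\subseteq V\setminus C}\big(f_{r'}(U\cup X)-d_O(U\cup X)\big).
\]
For $Y'\subseteq E[C]$, the graph $O\cup Y'$ satisfies $r'$ exactly when $Y'$ covers $g$. In particular $H[C]\cup\Phi$ covers $g$. Together with the choices $X=\emptyset$ and $X=V\setminus C$, this gives $g(\emptyset)=g(C)=0$. The function $g$ is skew-supermodular: apply the inequality for $f_{r'}-d_O$ to the two maximizing sets, and intersect the resulting sets with $C$.

We show that $g$ has a short description. Guess the set $P\subseteq C$ consisting of the hubs and the ends in $C$ of the edges of $H\cap\delta(C)$. It has at most $2N^2+N$ vertices. Write $f_{r'}=\max\{f_{\rm in},f_{\rm out}\}$, where $f_{\rm in}$ accounts for the demands with both ends in $C$ and $f_{\rm out}$ for the others. Neither $f_{\rm out}$ nor $d_O$ depends on the vertices of $C\setminus P$. Hence
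\begin{equation}\label{eq:tables}
g(U)=\max\{f_{\rm in}(U)-\varphi(U\cap P),\ \psi(U\cap P)\},
\end{equation}
where, for $I\subseteq P$,
\[
\varphi(I)=\min_{X\subseteq V\setminus C}d_O(I\cup X),\qquad
\psi(I)=\max_{X\subseteq V\setminus C}\big(f_{\rm out}(I\cup X)-d_O(I\cup X)\big).
\]
Taking $X=\emptyset$ shows that $0\le\varphi\le N$ and $\psi\ge-N$. We also have $\psi\le N$. Indeed, a demand between a hub and a vertex outside $C$ has value at most $N$. A demand with both ends outside $C$ that is separated by $X$ has value at most $d_H(X)\le d_O(I\cup X)+N$. So there are only constantly many possibilities for the tables $\varphi$ and $\psi$, and we guess them.

\medskip\noindent\emph{Solving the subproblem.} By~\eqref{eq:tables}, the constraints of covering $g$ can be separated by minimum cut computations, with $U\cap P$ fixed in each of the $2^{|P|}$ ways. Apply Theorem~\ref{thm:jain} to $g-d_{A[C]}$ on the graph $(C,E[C]\setminus A)$ with weights $\lambda\cdot c(e)$, and let $Y$ be the result. Then $A[C]\cup Y$ covers $g$, which gives the first property. The set $(H[C]\setminus A)\cup\Phi$ covers $g-d_{A[C]}$, which gives the second.

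We have guessed $O(N^2/\mu^2)$ vertices and a constant amount of other information, so the list has polynomial size. We abandon a guess if some demand cannot be assigned, or if iterative rounding meets an infeasible program or finds no edge to round. Thus wrong guesses also take polynomial time.
\end{proof}

\section{Approximating $k$-criteria SNDP}\label{sec:alg}

\subsection{The Algorithm}

\begin{framed}
\noindent\textbf{Input:} A multigraph $G$, requirements $r$, and costs $c_1,\dots,c_k$ with unit budgets.\\
\textbf{Output:} A set of edges and a multiset of additional copies.\\
\textbf{Parameters:} As in Section~\ref{sec:notation}.
\begin{enumerate}[itemsep=0mm]
\item Grow a search tree whose nodes are labelled by subsets of $E$. The root has depth $0$ and label $\emptyset$.
\item For each node, with label $A$, and each $b\in\{\eps,2\eps,\dots,1\}^k$ for which the hypothesis of Lemma~\ref{lem:round} holds:
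\begin{enumerate}[itemsep=0mm]
\item Compute $F$ and $D$ by Lemma~\ref{lem:round}, and apply Lemma~\ref{lem:repair} to them.
\item If this returns $J_1$ and $J_2$, record the \emph{candidate} $(F\cup J_1,J_2)$.
\item If it returns a barrier and the node has depth less than $T$, create a child labelled $A\cup B\cup Y$ for every choice of
\begin{itemize}[itemsep=0mm]
\item a difference $C$ of two level sets $X_\theta$ of the barrier,
\item a set $B\subseteq E$ with $|B|\le N$,
\item a vector $\lambda\in\Lambda$ and a set $Y\in\mathsf{List}(A,C,\lambda)$.
\end{itemize}
\end{enumerate}
\item Among the candidates $(F',J)$, output one minimizing $\max_i\big(c_i(F')+c_i(J)\big)$.
\end{enumerate}
\end{framed}

\subsection{Analysis}

The search tree has constant depth. Each node takes polynomial time and has polynomially many children. So the algorithm runs in polynomial time.

Every candidate has the connectivity properties in Theorem~\ref{thm:main}. Two of them are stated in Lemma~\ref{lem:repair}. The bound $r-\Delta$ holds because deleting $D$ from $F+D$ removes at most $\Delta$ edges from any cut. Every candidate also has $c(J_2)\le\eps\one$. It remains to find one of low total cost.

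\begin{lemma}\label{lem:final}
Some candidate $(F',J)$ has $c(F')+c(J)\le(2+9\eps)\one$.
\end{lemma}

\begin{proof}
We follow a path from the root with labels $A_0,A_1,\dots$. Along with it we define sets $W_t\subseteq F^\star\setminus A_t$ such that:
\begin{enumerate}[label=(I\arabic*),itemsep=0mm]
\item $H_t=A_t\cup W_t$ satisfies $r$;
\item $\ell(W_t)\le k(1-t/T)$;
\item $c(A_t)\le2c(F^\star\setminus W_t)+3\eps\one$.
\end{enumerate}
We also define vectors $a_1,y_1,\dots,a_t,y_t$ satisfying the hypotheses of Lemma~\ref{lem:balance}, with $z_t$ as in that lemma. Initially $A_0=\emptyset$, $W_0=F^\star$ and $z_0=0$.

At the node $A_t$, consider the smallest grid vector $b\ge c(W_t)$. It exists because $W_t\subseteq F^\star$, and it satisfies $b\le c(W_t)+\eps\one$. By (I1), the incidence vector of $W_t$ shows that the hypothesis of Lemma~\ref{lem:round} holds. There are two cases.

\medskip\noindent\textbf{Case 1: a candidate is recorded.} By (I3) and Lemmas~\ref{lem:round} and~\ref{lem:repair}, its total cost is at most
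\[
\big(2c(F^\star\setminus W_t)+3\eps\one\big)+\big(2c(W_t)+4\eps\one\big)+2\eps\one\le(2+9\eps)\one,
\]
and we are done.

\medskip\noindent\textbf{Case 2: a barrier is returned.} By (I3) we have $c(H_t)\le3\cdot\one$, so Lemma~\ref{lem:slab} applies. Let $C_t$ and $B_t$ be the sets it provides. The disjoint sets $B_t$ and $W_t[C_t]$ lie in $W_t$ and have total length at least $k/T$. So (I2) forces $t<T$.

By Lemma~\ref{lem:balance}, $\lambda(z_t)\in\Lambda$. Apply Lemma~\ref{lem:replace} to $A_t$, $C_t$, $\lambda(z_t)$ and $H_t$, and let $Y_t$ and $\Phi_t$ be the sets it provides. Define
\begin{align*}
A_{t+1}&=A_t\cup B_t\cup Y_t, & W_{t+1}&=W_t\setminus(B_t\cup E[C_t]),\\
a_{t+1}&=c(W_t[C_t])+c(\Phi_t), & y_{t+1}&=c(Y_t).
\end{align*}
Then $A_{t+1}$ labels a child of the current node, and it is disjoint from $W_{t+1}$. We have $H_{t+1}=(H_t\setminus E[C_t])\cup A_t\cup Y_t$, so (I1) follows from Lemma~\ref{lem:replace}. Invariant (I2) follows from Lemma~\ref{lem:slab}.

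The sets $B_s$ and $W_s[C_s]$ for $s\le t$ partition $F^\star\setminus W_{t+1}$. Hence $\sum_{s\le t+1}\|a_s\|_1\le k+T\tau\le2k$. Also $\|a_{t+1}\|_1\le\eta/2+\tau\le\eta$, and Lemma~\ref{lem:replace} gives $\lambda(z_t)\cdot y_{t+1}\le2\lambda(z_t)\cdot a_{t+1}$. So the hypotheses of Lemma~\ref{lem:balance} continue to hold, and
\begin{align*}
c(A_{t+1})&\le\sum_{s\le t}\big(c(B_s)+y_{s+1}\big)\le\sum_{s\le t}\big(c(B_s)+2a_{s+1}\big)+\eps\one\\
&\le2c(F^\star\setminus W_{t+1})+(2T\tau+\eps)\one .
\end{align*}
Since $T\tau=\eps$, this is (I3).

\medskip
Case 2 cannot occur at depth $T$, so the path ends in Case 1.
\end{proof}

Running the algorithm with $1/\lceil10/\eps\rceil$ in place of $\eps$ proves Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:bounded} and~\ref{thm:multi}.

\begin{thebibliography}{GRSZ14}

\bibitem[Ban19]{Bansal}
N.~Bansal.
\newblock On a generalization of iterated and randomized rounding.
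\newblock In \emph{STOC}, 2019.

\bibitem[BHM11]{BHM}
M.~Bateni, M.~Hajiaghayi, and D.~Marx.
\newblock Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth.
\newblock \emph{Journal of the ACM}, 58(5), 2011.

\bibitem[BKS15]{BKS}
A.~Bhangale, S.~Kopparty, and S.~Sachdeva.
\newblock Simultaneous approximation of constraint satisfaction problems.
\newblock In \emph{ICALP}, 2015.

\bibitem[Bla56]{Blackwell}
D.~Blackwell.
\newblock An analog of the minimax theorem for vector payoffs.
\newblock \emph{Pacific Journal of Mathematics}, 6(1):1--8, 1956.

\bibitem[GH61]{GH}
R.~E. Gomory and T.~C. Hu.
\newblock Multi-terminal network flows.
\newblock \emph{Journal of the SIAM}, 9(4):551--570, 1961.

\bibitem[GRSZ14]{GRSZ}
F.~Grandoni, R.~Ravi, M.~Singh, and R.~Zenklusen.
\newblock New approaches to multi-objective optimization.
\newblock \emph{Mathematical Programming}, 146:525--554, 2014.

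\bibitem[HKZ24]{HKZ}
D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen.
\newblock Ghost value augmentation for $k$-edge-connectivity.
\newblock In \emph{STOC}, 2024.

\bibitem[Jai01]{Jain}
K.~Jain.
\newblock A factor 2 approximation algorithm for the generalized Steiner network problem.
\newblock \emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem[KT11]{KT}
K.~Kawarabayashi and M.~Thorup.
\newblock The minimum $k$-way cut of bounded size is fixed-parameter tractable.
\newblock In \emph{FOCS}, 2011.

\bibitem[KZ09]{KZ}
A.~Kasperski and P.~Zieli\'nski.
\newblock On the approximability of minmax (regret) network optimization problems.
\newblock \emph{Information Processing Letters}, 109(5), 2009. arXiv:0804.0396.

\bibitem[LSV22]{LSV}
A.~Laddha, M.~Singh, and S.~Vempala.
\newblock Socially fair network design via iterative rounding.
\newblock \emph{Operations Research Letters}, 50(5), 2022.

\bibitem[LZ20]{LZ}
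L.~C. Lau and H.~Zhou.
\newblock A spectral approach to network design.
\newblock In \emph{STOC}, 2020. arXiv:2003.07810.

\bibitem[NRS10]{NRS}
V.~Nagarajan, R.~Ravi, and M.~Singh.
\newblock Simpler analysis of LP extreme points for traveling salesman and survivable network design problems.
\newblock \emph{Operations Research Letters}, 38(3):156--160, 2010.

\bibitem[PY00]{PY}
C.~H. Papadimitriou and M.~Yannakakis.
\newblock On the approximability of trade-offs and optimal access of web sources.
\newblock In \emph{FOCS}, pages 86--92, 2000.

\bibitem[TV26]{TV}
M.~Taziki and A.~Vakilian.
\newblock Approximation algorithms for multi-criteria network design problems.
\newblock arXiv:2611.04742, 2026.

\end{thebibliography}

\end{document}
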